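\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}

\begin{document}

\title[Critical dissipation for the rotating Navier-Stokes equations]{The critical dissipation exponent for the fast rotating Navier-Stokes equations in periodic domains}
\author{Claude}
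\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Navier-Stokes equations with dissipation $(-\Delta)^\al$ and a large Coriolis force in a periodic domain. Global regularity was proved for $\al=1$ by Babin, Mahalov and Nicolaenko (1999), and for $\al>3/4$ on rational tori by Kishimoto and Yoneda (2018). We prove it for $\al\ge1/2$ on every flat torus, with a bound that is uniform in the Coriolis parameter and over bounded sets of data and forces. The main ingredient is an $\ell^2$ estimate without loss for resonant three-wave interactions, obtained from incidence geometry. The exponent $1/2$ is optimal: for each $\al<1/2$ the uniform bound fails on some rectangular torus. For $\al<1/4$, and for the Euler equations, it fails without any force, and the resonant equation blows up from smooth data.
\end{abstract}

\keywords{Navier-Stokes equations, Coriolis force, global regularity, resonant equation, incidence geometry}
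\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{NSC}
\begin{gathered}
\partial_tu+(u\cdot\nabla)u+\Om e_3\times u+\nu(-\Delta)^\al u=-\nabla\mathsf{p}+f\quad\text{in }\bT,\\
\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{gathered}
\end{equation}
where $\Om\in\R$ is the Coriolis parameter, $\nu$ the viscosity and $f$ an external force. The domain $\bT$ is a flat torus, that is, the quotient of $\R^3$ by an arbitrary lattice. We denote its lattice of wave vectors by $\Gamma$. All vector fields are real, divergence-free and of mean zero. We write
\[ \|a\|_s^2=\sum_{k\in\Gamma\setminus\{0\}}|k|^{2s}|\widehat a(k)|^2 \]
for the $H^s$ norm, and $\LR{\cdot,\cdot}_s$ for the inner product.

In the whole space fast rotation disperses the solution. This gives global regularity for every $\al>0$, even with horizontal dissipation only; see Feng, Wang and Wu \cite{FWW} and the references there. On a torus, resonant interactions survive in the limit $|\Om|\to\infty$. Babin, Mahalov and Nicolaenko showed that the non-trivial ones are absent for generic periods \cite{BMN1}, and that for $\al=1$ they can be controlled for all periods \cite{BMN2}; see also \cite{CDGG}, and \cite{CS} for near resonances. For weaker dissipation we start from the following result.

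\begin{thm}[Kishimoto and Yoneda \cite{KY}]\label{KYthm}
Let $\bT$ be a rectangular torus whose squared periods have rational ratios. Let $\nu>0$, $\al\in(\frac34,1]$ and $f=0$. If $\|u_0\|_1\le E$ and $|\Om|\ge\Om_0(E)$, then \eqref{NSC} has a global solution, smooth for $t>0$, with $\sup_t\|u(t)\|_1\le CE(1+E/\nu)^C$.
\end{thm}

Its proof uses the divisor bound to show that a given wave has $O(L^{1+\varepsilon})$ resonant partners of wave number at most $L$. It is observed in \cite[Section~7.2]{KY} that a bound $O(L^\varepsilon)$ would lower the threshold to $\al>\frac12$. Lattice point counts are also the basis of the recent work \cite{LLS} on odd viscosity, where the dispersion relation is different. We know of no extension of Theorem~\ref{KYthm} to $\al\le\frac34$.

Our main theorem reaches $\al=\frac12$, endpoint included, and has no condition on the torus.

\begin{thm}\label{main}
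Let $\bT$ be any flat torus, $\nu>0$ and $\al\in[\frac12,1]$. Let $s\ge1$ and $s>\frac52-2\al$. For every $E>0$ there are $\Om_0$ and $K$ with the following property. If $|\Om|\ge\Om_0$ and
\begin{equation}\label{data}
\|u_0\|_s+\|f\|_{L^1((0,\infty);H^s)}\le E,
\end{equation}
then \eqref{NSC} has a unique solution $u\in C([0,\infty);H^s)\cap L^2((0,\infty);H^{s+\al})$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|u(t)\|_s^2+\nu\int_0^\infty\|u(t)\|_{s+\al}^2\,dt\le K^2.
\end{equation}
If $f=0$, the solution is smooth for $t>0$. If $\al>\frac12$, one can take $K=CE(1+E/\nu)^C$ with $C=C(\bT,\al,s)$, and on the cubic torus $\Om_0=\nu\exp[C(1+E/\nu)^C]$.
\end{thm}

The number $\frac52-2\al$ is the scaling-critical regularity, so $s=1$ is allowed when $\al>\frac34$. Even for $\al=1$, the polynomial bound on all tori improves the exponential bound of \cite{BMN2} for the most resonant domains.

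Our second theorem shows that Theorem~\ref{main} is false for every $\al<\frac12$. The isometry $\cL(\tau)$ of $H^s$ is defined below.

\begin{thm}\label{sharp}
Let $\nu\ge0$, $0\le\al<\frac12$ and $s\ge\frac32$. There are a rectangular torus and $E>0$ such that the following holds. For every $K$ there are smooth $u_0$ and $g$, for which $u_0$ and $f(t)=\cL(\Om t)g(t)$ satisfy \eqref{data}, such that for all sufficiently large $|\Om|$ the system \eqref{NSC} has no solution on $[0,1]$ with $\sup_t\|u(t)\|_s\le K$.

If $\al<\frac14$ or $\nu=0$, one can take $g=0$. In that case there is also a $C^\infty$ datum for which the resonant equation \eqref{limit} with $g=0$ has no solution in $L^\infty((0,1);H^3)$.
\end{thm}

\begin{rem}
Theorem~\ref{sharp} disproves the uniform bound \eqref{bound}. It does not assert that \eqref{NSC} forms a singularity at a fixed $\Om$. The torus depends on $\al$, and on $s$ when a force is used. We leave open the unforced problem for $\frac14\le\al<\frac12$, and the problem on the cubic torus for $\al<\frac12$. We also do not prove the count $O(L^\varepsilon)$ mentioned above; Theorem~\ref{key} makes it unnecessary.
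\end{rem}

We now describe the proofs, starting with the averaging framework of \cite{BMN1,BMN2,CDGG,KY}. A \emph{mode} is a pair $p=(k_p,\la_p)$ with $k_p\in\Gamma\setminus\{0\}$ and $\la_p=\pm|k_p|$. Put
\[ -p=(-k_p,\la_p),\qquad z_p=k_p\cdot e_3,\qquad \om_p=z_p/\la_p. \]
Every vector field has an orthogonal expansion
\[ a=\sum_pa_pe^{ik_p\cdot x},\qquad ik_p\times a_p=\la_pa_p,\qquad a_{-p}=a_p^*, \]
where $^*$ is complex conjugation. Let $\mathbb P$ be the Leray projection. The operator $\mathbb P(e_3\times\cdot)$ multiplies $a_p$ by $-i\om_p$, and the Poincar\'e propagator $\cL(\tau)$ multiplies $a_p$ by $e^{i\tau\om_p}$.

A \emph{triad} is a triple of modes $(p,q,r)$ with $k_p+k_q+k_r=0$. It is \emph{resonant} if $\om_{pqr}:=\om_p+\om_q+\om_r$ vanishes. A set $\La$ of triads is \emph{symmetric} if it is invariant under permutations and under $(p,q,r)\mapsto(-p,-q,-r)$. For such a set define $B_\La$ by
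\[ \LR{B_\La(\tau;a,b),c}_0=\sum_{(p,q,r)\in\La}ie^{i\tau\om_{pqr}}(a_p\cdot k_q)(b_q\cdot c_r). \]
We write $B_R$ and $B_{N\!R}$ when $\La$ consists of the resonant and of the non-resonant triads, respectively. With $v=\cL(-\Om t)u$ and $g=\cL(-\Om t)f$, the system \eqref{NSC} becomes
\begin{equation}\label{filtered}
\partial_tv+\nu(-\Delta)^\al v+B_R(v,v)+B_{N\!R}(\Om t;v,v)=g,\qquad v(0)=u_0.
\end{equation}
We compare it with the \emph{resonant equation}
\begin{equation}\label{limit}
\partial_tU+\nu(-\Delta)^\al U+B_R(U,U)=g,\qquad U(0)=u_0.
\end{equation}
The difficulty lies in the set $\La_*$ of \emph{non-trivial} resonant triads, those with $z_pz_qz_r\ne0$.

\begin{thm}\label{key}
There is an absolute constant $C$ such that, on every flat torus and for all non-negative functions $a,b,c$ on the set of modes,
\[ \sum_{(p,q,r)\in\La_*}a(p)b(q)c(r)\le C\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2}. \]
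\end{thm}

The estimates in \cite{BMN2} and \cite{KY} lose $1$ and $\frac12+\varepsilon$ derivatives, respectively. To remove the loss we count the triads in an arbitrary finite set of modes, instead of the partners of a single mode. We show that the resonance relation contains no large complete bipartite graph, and apply an incidence theorem from \cite{FPSSZ,TY}. Incidence geometry was used in this spirit for the periodic Schr\"odinger equation by Herr and Kwak \cite{HK}.

For Theorem~\ref{sharp} we choose the periods so that \eqref{limit} contains an invariant self-similar chain of triads. The idea of isolating such a chain in a resonant system comes from \cite{CKSTT}. Bursts in resonant Euler systems on cylinders were studied in \cite{GMN}. Our chain is a shell model, and its analysis has precedents in the delayed energy transfers of Tao \cite{Ta} and the forced blow-up of Palasek \cite{Pa}.

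Section~\ref{sec:prop} collects the cancellations. Section~\ref{sec:apriori} bounds $U$, using Theorem~\ref{key}, which is proved in Section~\ref{sec:key}. Theorems~\ref{main} and \ref{sharp} are proved in Sections~\ref{sec:error} and \ref{sec:opt}.

\section{Structure of the nonlinear term}\label{sec:prop}

We use the standard product law (see \cite[Lemma~7.1]{KY}). If the wave vectors lie in a lattice of rank at most $d$, then
\begin{equation}\label{prod}
\sum_{\text{triads}}|a_p||b_q||c_r|\lec\|a\|_{s_1}\|b\|_{s_2}\|c\|_{s_3}
\end{equation}
in each of two cases: $s_1+s_2+s_3>\frac d2$ and all $s_i+s_j\ge0$ ($i\neq j$); or $s_1+s_2+s_3=\frac d2$ and all $s_i+s_j>0$. Unless stated otherwise, $d=3$.

The next two lemmas are essentially known \cite{BMN1,CDGG,KY,Wa}.

\begin{lem}\label{lem:comm}
Let $\La$ be symmetric and $s\ge1$. Then $\LR{B_\La(\tau;a,b),b}_0=0$, and
\begin{equation}\label{comm}
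|\LR{B_\La(\tau;a,a),a}_s|\lec\sum_{\substack{(p,q,r)\in\La\\|k_p|\le|k_q|,|k_r|}}|k_p||k_q|^s|k_r|^s|a_p||a_q||a_r|.
\end{equation}
If all triads of $\La$ are resonant, then
\begin{equation}\label{helical}
\LR{B_\La(a,a),c}_0=\frac12\sum_{(p,q,r)\in\La}(\la_p-\la_q)\det(a_p,a_q,c_r).
\end{equation}
\end{lem}

\begin{proof}
We have $a_p\cdot k_q=-a_p\cdot k_r$. Exchanging $q$ and $r$ gives the first claim, and also
\[ \LR{B_\La(\tau;a,a),a}_s=\frac i2\sum_\La e^{i\tau\om_{pqr}}(a_p\cdot k_q)(a_q\cdot a_r)\big(|k_r|^{2s}-|k_q|^{2s}\big). \]
Each term is at most
\[ C|k_p|\min(|k_q|,|k_r|)\max(|k_q|,|k_r|)^{2s-1}|a_p||a_q||a_r|. \]
The weight here is $O(mM^{2s})$, where $m$ and $M$ are the least and the greatest of the three lengths. The two greatest lengths are comparable, so \eqref{comm} follows. For \eqref{helical}, symmetrize in $p,q$ and use $k_r\cdot c_r=0$ together with
\[ i(a_p\cdot k_q)a_q+i(a_q\cdot k_p)a_p=(\la_p-\la_q)\,a_p\times a_q-i(a_p\cdot a_q)k_r.\qedhere \]
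\end{proof}

Let $\overline a$ be the part of $a$ carried by the modes with $z_p=0$, and $\overline a^h$ its horizontal component.

\begin{lem}\label{lem:split}
We have $\overline{B_R(a,a)}=\mathbb P(\overline a\cdot\nabla)\overline a$ and
\[ \LR{B_R(a,a),a}_s=\LR{(\overline a\cdot\nabla)\overline a,\overline a}_s+\LR{B_{\La_*}(a,a),a}_s. \]
\end{lem}

\begin{proof}
Triads with $z_p=z_q=z_r=0$ are all resonant, and they produce the terms in $\overline a$. In any other resonant triad outside $\La_*$ exactly one vertical component vanishes, say $z_r$. Then $z_p=-z_q\ne0$, and resonance forces $\la_p=\la_q$. By \eqref{helical}, such a triad does not act on $r$. Its six orderings contribute to $\LR{B_R(a,a),a}_s$ a multiple of
\[ (\la_p-\la_q)|\la_r|^{2s}+(\la_q-\la_r)|\la_p|^{2s}+(\la_r-\la_p)|\la_q|^{2s}=0.\qedhere \]
\end{proof}

\section{A priori estimate for the resonant equation}\label{sec:apriori}

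In this section and in the proof of Theorem~\ref{main}, $\al$ and $s$ are as in that theorem and \eqref{data} holds. We take $\nu=1$. The general case follows by writing $u(t)=\nu\widetilde u(\nu t)$, which replaces $(E,\Om)$ by $(E/\nu,\Om/\nu)$.

We work with the Galerkin truncations of \eqref{filtered} and \eqref{limit} to a ball of wave vectors. The lemmas above remain valid, since they were proved triad by triad. No constant will depend on the ball. On a time interval $[0,T)$, $T\le\infty$, put
\[ \|a\|_{X^\sigma}^2=\sup_t\|a(t)\|_\sigma^2+\int_0^T\|a(t)\|_{\sigma+\al}^2\,dt. \]
By the $L^2$ energy identity the truncated solutions are global, and
\begin{equation}\label{L2}
\|U\|_{X^0}+\|v\|_{X^0}\lec E.
\end{equation}

\begin{lem}\label{lem:abs}
Let $a$ be $U$, $\overline U$ or $v$, and let $1\le s'\le s$. Let $\mathcal N(t)$ be the contribution of the nonlinear term to $\frac d{dt}\|a\|_{s'}^2$.
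\begin{enumerate}
\item If $\mathcal N\le D\|a\|_{s'+\beta}^2$ with constants $D\geq 0$ and $0\le\beta<\al$, then $\|a\|_{X^{s'}}\le CE(1+D)^C$.
\item If $\mathcal N\le\phi(t)\|a\|_{s'}\|a\|_{s'+\al}$, then $\|a\|_{X^{s'}}\le CE\exp(C\int\phi^2dt)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), distinguish whether or not $|k|^{2(\al-\beta)}\ge D$ to get
\[ D\|a\|_{s'+\beta}^2\le\|a\|_{s'+\al}^2+C(1+D)^C\|a\|_\al^2. \]
Then integrate the energy inequality and use \eqref{L2}. Part (2) follows from the inequalities of Young and Gronwall.
\end{proof}

\begin{prop}\label{prop:U}
We have $\|U\|_{X^s}\le K_0$ on $[0,\infty)$, where $K_0$ depends only on $E,\bT,\al,s$. If $\al>\frac12$, then $K_0\le CE(1+E)^C$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:split}, $\overline U^h$ solves the two-dimensional Navier-Stokes equations with dissipation $(-\Delta)^\al$. The enstrophy identity gives $\|\overline U^h\|_{X^1}\lec E$. Next,
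\[ \LR{(\overline U\cdot\nabla)\overline U,\overline U}_1=\sum_{i=1,2}\LR{(\partial_i\overline U^h\cdot\nabla)\overline U,\partial_i\overline U}_0. \]
By \eqref{prod} with $d=2$, this is bounded by a constant times each of
\[ \|\overline U^h\|_1\|\overline U\|_{3/2}^2\qquad\text{and}\qquad\|\overline U^h\|_{3/2}\|\overline U\|_1\|\overline U\|_{3/2}. \]
We apply Lemma~\ref{lem:abs}\,(1) to the first bound if $\al>\frac12$, and Lemma~\ref{lem:abs}\,(2) to the second if $\al=\frac12$. This controls $\|\overline U\|_{X^1}$, polynomially in $E$ if $\al>\frac12$.

Now apply \eqref{comm} to the two terms in Lemma~\ref{lem:split}. For the first we use \eqref{prod} with $d=2$ and exponents $(0,\frac12,\frac12)$ or $(\frac12,0,\frac12)$. For the second we use Theorem~\ref{key}, with $|k_p|\le|k_q|^{1/2}|k_r|^{1/2}$ or $|k_p|\le|k_p|^{1/2}|k_r|^{1/2}$. We obtain
\begin{align*}
|\LR{B_R(U,U),U}_s|&\lec\big(\|\overline U\|_1+\|U\|_0\big)\|U\|_{s+1/2}^2,\\
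|\LR{B_R(U,U),U}_s|&\lec\big(\|\overline U\|_{3/2}+\|U\|_{1/2}\big)\|U\|_s\|U\|_{s+1/2}.
\end{align*}
The first bracket is bounded in time, and the second is square integrable in time. Lemma~\ref{lem:abs} applies as before.
\end{proof}

\section{The lossless estimate for non-trivial resonances}\label{sec:key}

The lattice plays no role in this section. For $(\xi,z,\om)\in\R^2\times\R\times\R$ let
\[ \Phi(\xi,z,\om)=\om^2(|\xi|^2+z^2)-z^2,\qquad\Sigma=\{\Phi=0,\ z\ne0\}\subset\R^4. \]
Then $\Sigma=-\Sigma$, and on $\Sigma$ we have $\om\ne0$ and $|\xi|^2=z^2(\om^{-2}-1)$. The map $p\mapsto(k_p,\om_p)$ sends the modes with $z_p\ne0$ injectively into $\Sigma$. It sends the triads in $\La_*$ to triples with sum zero.

We rely on the following theorem. It was proved with the exponent $\frac34+\varepsilon$ by Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}. Tidor and Yu removed the $\varepsilon$; see \cite[Theorem~1.6]{TY} and its version for parts of unequal size in \cite[Section~5]{TY}.

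\begin{thm}[\cite{TY}]\label{zar}
Let $G\subset\R^3\times\R^3$ be semialgebraic and $n\ge1$. There is $C=C(G,n)$ with the following property. If $X,Y\subset\R^3$ are finite and $G$ contains no product of an $n$-element subset of $X$ with an $n$-element subset of $Y$, then
\[ \#\big(G\cap(X\times Y)\big)\le C\big((\#X\,\#Y)^{3/4}+\#X+\#Y\big). \]
\end{thm}

The next two lemmas verify its hypothesis. By an \emph{arc} we mean a non-constant real-analytic semialgebraic curve defined on an open interval. After shrinking an arc, each coordinate is either constant or can serve as the parameter. The other coordinates are then algebraic functions of it.

\begin{lem}\label{lem:arcs}
There are no arcs $\gamma,\gamma'\subset\Sigma$ with $\gamma-\gamma'\subset\Sigma$.
\end{lem}

\begin{proof}
Suppose there are. Denote their points by $(\xi,z,\om)$ and $(\xi',z',\om')$, and put $W=(\om-\om')^{-2}$. Then
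\begin{equation}\label{three}
|\xi|^2=z^2(\om^{-2}-1),\quad|\xi'|^2=z'^2(\om'^{-2}-1),\quad|\xi-\xi'|^2=(z-z')^2(W-1).
\end{equation}
Consequently
\begin{equation}\label{dot}
\begin{gathered}
2\xi\cdot\xi'=c_2z^2+2c_1z+c_0,\\
c_2=\om^{-2}-W,\qquad c_1=z'(W-1),\qquad c_0=z'^2(\om'^{-2}-W).
\end{gathered}
\end{equation}
The coefficients $c_0$ and $c_2$ never vanish together, because $\om^2=\om'^2=(\om-\om')^2$ is impossible for $\om\ne0$. Since $\Sigma=-\Sigma$, the two arcs can be interchanged. So there are three cases.

(I) \emph{Neither $\om$ nor $\om'$ is constant.} Use them as parameters. The identity
\[ (\om-\om')^2\big((\xi-\xi')\cdot(\xi-\xi')+(z-z')^2\big)=(z-z')^2 \]
persists when the algebraic functions of $\om$ and those of $\om'$ are continued analytically and independently. Set $\om=\om'$ at a generic complex value. We find that every branch of $z$ agrees with every branch of $z'$. A single-valued algebraic function is rational. Hence $z=\varphi(\om)$ and $z'=\varphi(\om')$ for one real rational function $\varphi\not\equiv0$. By \eqref{dot}, $\xi\cdot\xi'$ is a real rational function of $(\om,\om')$.

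The function $\xi(\om)$ is not rational. Otherwise $|\xi|^2=\varphi^2(\om^{-2}-1)$ would extend to large real $\om$, where the right side is negative. The same holds for $\xi'$.

If the values of $\xi'$ spanned $\R^2$, two of them would express $\xi$ as a rational function. So they span a line, and likewise the values of $\xi$ span a line. These lines are orthogonal, since otherwise $\xi$ would again be rational. Thus $\xi\cdot\xi'=0$, and \eqref{three} gives the identity of rational functions
\[ \varphi(\om)^2(\om^{-2}-1)+\varphi(\om')^2(\om'^{-2}-1)=(\varphi(\om)-\varphi(\om'))^2(W-1). \]
For large $\om$ and $\om'=\om+\frac12$, the left side is negative and the right side is not. This is a contradiction.

(II) \emph{Both $\om$ and $z$ are constant.} Then $\xi$ runs over an arc of a circle of positive radius. By \eqref{dot}, $\xi\cdot\xi'$ does not depend on $\xi$, so $\xi'=0$. Hence $\om'=\pm1$ is constant. The last equation of \eqref{three} leaves at most two values of $z'$, so $\gamma'$ is constant. This is a contradiction.

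(III) \emph{$\om$ is constant and $z$ is not.} Use $z$ as the parameter on $\gamma$. The coefficients $c_i$ now depend only on the point of $\gamma'$, and $\xi'\ne0$ because $(c_0,c_2)\ne(0,0)$.

Suppose the values of $\xi'$ span $\R^2$. By \eqref{dot}, $\xi$ is a real polynomial in $z$ of degree at most two. Since $|\xi|^2=z^2(\om^{-2}-1)$, its constant and quadratic coefficients vanish. Then $c_0=c_2=0$, which is impossible.

Hence $\xi'=\eta e$ with a fixed unit vector $e$ and a scalar $\eta\neq0$. By \eqref{dot}, each $c_i/\eta$ is constant on $\gamma'$. For $i=1$ this says that
\[ \big((\om-\om')^{-2}-1\big)^2=\mathrm{const}\cdot(\om'^{-2}-1). \]
This is not an identity in $\om'$, because only the left side has a pole at $\om'=\om$. So $\om'$ is constant. Then $\eta$ is a constant multiple of $z'$, and $z'$ is not constant. Now $c_2/\eta$ and $c_0/\eta$ are constant multiples of $1/z'$ and $z'$. Both are constant, so both vanish. This is again impossible.
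\end{proof}

\begin{lem}\label{lem:free}
There is an absolute constant $n$ such that no sets $X,Y\subset\Sigma$ of $n$ elements each satisfy $X-Y\subset\Sigma$.
\end{lem}

\begin{proof}
Given such sets, put
\begin{align*}
V&=\{x\in\R^4:\Phi(x)=0,\ \Phi(x-y)=0\text{ for all }y\in Y\},\\
V'&=\{y\in\R^4:\Phi(y)=0,\ \Phi(x-y)=0\text{ for all }x\in V\}.
\end{align*}
Then $X\subset V$ and $Y\subset V'$. Both $V$ and $V'$ are defined by polynomials of degree at most four. By Milnor's theorem \cite{Mi}, each has at most $4\cdot7^3$ connected components. If $n>4\cdot7^3$, then some $x_0\in X$ is not isolated in $V$, and some $y_0\in Y$ is not isolated in $V'$.

The curve selection lemma \cite{BCR} gives arcs $\gamma\subset V$ and $\gamma'\subset V'$ arbitrarily close to $x_0$ and $y_0$. The vertical components of $x_0$, $y_0$ and $x_0-y_0$ are non-zero. Hence we may assume that $\gamma$, $\gamma'$ and $\gamma-\gamma'$ lie in $\Sigma$. This contradicts Lemma~\ref{lem:arcs}.
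\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Each of the two halves $\Sigma\cap\{\pm\om>0\}$ is the graph of a semialgebraic function of $(\xi,z)\in\R^3$. For points in given halves, the condition $x+y\in\Sigma$ is therefore a fixed semialgebraic relation on $\R^3\times\R^3$. Theorem~\ref{zar} and Lemma~\ref{lem:free} (with $-Y$ for $Y$) give, for all finite $X,Y\subset\Sigma$,
\begin{equation}\label{inc}
\#\{(x,y)\in X\times Y:x+y\in\Sigma\}\le C\big((\#X\,\#Y)^{3/4}+\#X+\#Y\big).
\end{equation}

We may regard $a,b,c$ as finitely supported functions on $\Sigma$. List the support of $a$ in decreasing order of the values. Let $X_i$ ($i\ge0$) consist of the points with rank in $[2^i,2^{i+1})$, and put $a_i=2^{i/2}\max_{X_i}a$. For $i\ge1$ we have $a_i^2\le2\sum_{X_{i-1}}a^2$, so $\sum_ia_i^2\le3\|a\|_{\ell^2}^2$. Define $Y_j,b_j$ and $Z_l,c_l$ in the same way.

By symmetry it suffices to treat $i\le j\le l$. By \eqref{inc}, the set $X_i\times Y_j\times Z_l$ contains $O(2^{3(i+j)/4}+2^j)$ triples with sum zero. Their total contribution is at most
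\begin{align*}
&C\sum_{i\le j\le l}a_ib_jc_l\big(2^{(i-l)/4}2^{(j-l)/4}+2^{-i/2}2^{(j-l)/2}\big)\\
&\qquad\le C\sup_ia_i\sum_{j\le l}2^{(j-l)/4}b_jc_l\le C\|a\|_{\ell^2}\|b\|_{\ell^2}\|c\|_{\ell^2}.\qedhere
\end{align*}
\end{proof}

\section{Error estimate and proof of the main theorem}\label{sec:error}

For $R\ge1$ let $d(R)>0$ be the minimum of $1$ and of the non-zero numbers $|\om_{pqr}|$, over triads whose wave vectors have length at most $R$. On the cubic torus $d(R)\gtrsim R^{-12}$ by \cite[Section~6]{KY}. The following lemma is a version of the usual averaging argument. It will also be used in Section~\ref{sec:opt}.

\begin{lem}\label{lem:NR}
Let $\nu\ge0$ and $0\le\al\le1$. Let $v$ and $U$ solve \eqref{filtered} and \eqref{limit}, or their truncations, on $[0,T]$, and put $w=v-U$. Suppose that $Z\ge1$ bounds the norms of $v$ and $U$ in $L^\infty_tH^1\cap L^2_tH^{3/2}$ and the norm of $g$ in $L^1_tL^2$. Then for $R\ge1$ and $t\le T$,
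\[ \Big|\int_0^t\LR{B_{N\!R}(\Om t';v,v),w}_0\,dt'\Big|\le C(\bT,\nu)Z^4\Big(\frac1R+\frac{R^9}{|\Om|d(R)}\Big). \]
\end{lem}

\begin{proof}
Consider first the triads containing a wave vector longer than $R$. For these, $|k_q|$ is at most $2/R$ times the product of the two greatest lengths. By \eqref{prod} with exponents $(1,\frac12,\frac12)$, they contribute $O(Z^3/R)$.

There are $O(R^6)$ other triads. Since $a_p\cdot k_q=-a_p\cdot k_r$, the equations give
\[ |\partial_tv_r|\lec\nu R^2|v_r|+R\|v\|_0^2+|g_r|\qquad(|k_r|\le R), \]
and the same bound for $U$. Thus $(v_p\cdot k_q)(v_q\cdot w_r)$ has supremum and total variation $O(R^3Z^4)$ on $[0,T]$. Integration by parts against $e^{i\Om t'\om_{pqr}}$ gains the factor $(|\Om|d(R))^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We return to the truncated equations with $\nu=1$. Fix $\sigma$ with $\frac52-2\al<\sigma<\min(s,2)$, and put $\beta=\frac54-\frac\sigma2\in(0,\al)$. By \eqref{comm} and \eqref{prod} with exponents $(\sigma-1,\beta,\beta)$,
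\begin{equation}\label{tame}
|\LR{B_R(v,v)+B_{N\!R}(\Om t;v,v),v}_s|\lec\|v\|_\sigma\|v\|_{s+\beta}^2.
\end{equation}
Suppose that $w=v-U$ satisfies $\|w\|_\sigma\le1$ on $[0,T]$. Proposition~\ref{prop:U} and Lemma~\ref{lem:abs}\,(1) give
\begin{equation}\label{K1}
\|v\|_{X^s}\le K_1:=CE(1+K_0)^C\quad\text{on }[0,T].
\end{equation}
The difference satisfies $w(0)=0$ and
\begin{equation}\label{eqw}
\partial_tw+\nu(-\Delta)^\al w+B_R(v,w)+B_R(w,U)+B_{N\!R}(\Om t;v,v)=0.
\end{equation}
We have $\LR{B_R(v,w),w}_0=0$. By \eqref{prod} and $\frac52-\al<s+\al$,
\begin{equation}\label{stab}
|\LR{B_R(w,U),w}_0|\lec\|w\|_0\|U\|_{5/2-\al}\|w\|_\al\lec\|w\|_0\|U\|_{s+\al}\|w\|_\al.
\end{equation}
Since $s\ge1$ and $s+\al\ge\frac32$, Lemma~\ref{lem:NR} applies with $Z=C(1+E+K_0+K_1)$. Gronwall's inequality yields
\[ \sup_{[0,T]}\|w\|_0^2\le Ce^{CK_0^2}Z^4\Big(\frac1R+\frac{R^9}{|\Om|d(R)}\Big). \]
Moreover $\|w\|_\sigma\le\|w\|_0^{1-\sigma/s}(K_0+K_1)^{\sigma/s}$. Choose first $R$ and then $\Om_0$, independently of $T$ and of the truncation, so that $\|w\|_\sigma\le\frac12$ on $[0,T]$ when $|\Om|\ge\Om_0$. By continuity, \eqref{K1} holds on $[0,\infty)$. If $\al>\frac12$, then $K_0$, $K_1$ and $Z$ are polynomial in $E$. The stated forms of $K$ and $\Om_0$ follow.

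By compactness the truncated solutions converge along a subsequence to a solution satisfying \eqref{bound}. In the nonlinear term we bound the output wave number by twice the larger input wave number, and use \eqref{prod} with exponents $(s,2\al-1,0)$. This gives
\[ \|(u\cdot\nabla)u\|_{s-\al}\lec\|u\|_s\|u\|_{s+\al}\in L^2(0,\infty). \]
Linear parabolic theory then shows that $u\in C([0,\infty);H^s)$. Uniqueness follows from the $L^2$ energy estimate for a difference, because \eqref{stab} holds for the full nonlinearity as well.

Finally let $f=0$. The estimate \eqref{tame} holds for all larger $s$ with the same $\sigma$. Every interval $(0,t_0)$ contains a time at which the truncated solution satisfies $\|v\|_{s+\al}^2\le K_1^2/t_0$. Restarting there gains $\al$ derivatives. Iteration gives smoothness for $t>0$.
\end{proof}

\section{Optimality of the exponent}\label{sec:opt}

\subsection{An invariant chain of triads}

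Let $N$ be a large odd integer and $\zeta_\pm=(N\pm1)/2$. There is a unique $\xi_0>0$ such that
\[ \frac{\zeta_+}{\ell_+}+\frac{\zeta_-}{\ell_-}=1,\qquad\text{where }\ell_\pm=(\xi_0^2+\zeta_\pm^2)^{1/2}. \]
We work on the torus with $\Gamma=\xi_0\Z\times\Z\times\Z$. Put $\theta=\zeta_+/\ell_+$ and $\rho=\ell_+-\ell_-\in(0,1)$. Then
\begin{equation}\label{rel}
\theta\ell_+-(1-\theta)\ell_-=1,\qquad\theta\ell_++(1-\theta)\ell_-=N=\rho(\ell_++\ell_-).
\end{equation}
It follows that $2\theta-1=(2-\rho)/(\ell_++\ell_-)>0$, that $\frac12<\rho<1$, and that $|\ell_\pm-N|<1$. As $N\to\infty$,
\begin{equation}\label{asym}
\rho\to\frac12,\qquad2\theta-1\sim\frac3{4N},\qquad\xi_0\sim\frac{\sqrt3}2N.
\end{equation}
For $j\ge0$ and $\epsilon,\eta\in\{\pm1\}$ consider the modes
\[
\begin{array}{llll}
\ma_j^\eta:&k=N^j(0,0,\eta),&\la=\eta N^j,&\om=1,\\[2pt]
\mb_j^{\epsilon,\eta}:&k=N^j(\epsilon\xi_0,0,\eta\zeta_+),&\la=\eta N^j\ell_+,&\om=\theta,\\[2pt]
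\mc_j^{\epsilon,\eta}:&k=N^j(\epsilon\xi_0,0,\eta\zeta_-),&\la=\eta N^j\ell_-,&\om=1-\theta.
\end{array}
\]
Let $\mathcal M$ consist of these modes and their negatives. It contains both modes of each of its wave vectors.

\begin{lem}\label{lem:closed}
Let $N$ be large. Up to order and overall sign, the only triads of $\La_*$ with at least two modes in $\mathcal M$ are
\begin{equation}\label{triads}
(\mb_j^{\epsilon,\eta},\,\mc_j^{-\epsilon,-\eta},\,-\ma_j^\eta)\qquad\text{and}\qquad(\mb_j^{\epsilon,\eta},\,\mc_j^{-\epsilon,\eta},\,-\ma_{j+1}^\eta).
\end{equation}
\end{lem}

\begin{proof}
Let $p,q\in\mathcal M$. The third mode satisfies $|z_r|/|k_r|=|\om_p+\om_q|\in(0,1]$. The possible types of $(p,q)$ and values of this ratio are
\[ (\ma,\mb):\ 1-\theta,\qquad(\ma,\mc):\ \theta,\qquad(\mb,\mc):\ 1\text{ or }2\theta-1,\qquad(\mc,\mc):\ 2-2\theta. \]

We first exclude the values $2\theta-1$ and $2-2\theta$. If $p$ and $q$ have different levels $j$, the ratio is $\frac12+O(1/N)$, since the longer vector dominates. If they have the same level, then either $k_r$ is vertical and the ratio is $1$, or $|k_r\cdot e_1|=2N^j\xi_0$ and $N^{-j}|z_r|\in\{1,N-1,N\}$. In the latter case the ratio is asymptotic to $1/(\sqrt3N)$ or to $\frac12$. By \eqref{asym}, none of these values equals $2\theta-1$ or $2-2\theta$.

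In the case $(\ma,\mb)$, the horizontal component of $k_r$ and the ratio determine $|z_r|$. They show that $r$ is of type $\mc$ and has the level of the $\mb$ mode. The case $(\ma,\mc)$ is the same. In the remaining case $k_r$ is vertical, so the modes $\mb$ and $\mc$ again have the same level. Thus in all three cases the $\mb$ and $\mc$ modes have opposite horizontal components and frequencies of the same sign. This gives \eqref{triads}.
\end{proof}

For $p\in\mathcal M$ put $\psi_p=e_2+i\la_p^{-1}k_p\times e_2$. Then $ik_p\times\psi_p=\la_p\psi_p$, $\psi_{-p}=\psi_p^*$ and $|\psi_p|^2=2$. For a triad in $\mathcal M$, expanding the determinant gives
\[ \det(\psi_p,\psi_q,\psi_r)=-2D,\qquad D=e_2\cdot(k_p\times k_q)\,\frac{\la_p+\la_q+\la_r}{2\la_p\la_q\la_r}. \]
Let $U=\sum_{\mathcal M}y_p\psi_pe^{ik_p\cdot x}$ with real $y_p=y_{-p}$. By Lemmas~\ref{lem:split} and \ref{lem:closed}, $B_R(U,U)$ is again carried by $\mathcal M$. By \eqref{helical}, a triad $(p,q,r)$ contributes to $(\dot y_p,\dot y_q,\dot y_r)$ the vector
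\[ D\big((\la_q-\la_r)y_qy_r,\ (\la_r-\la_p)y_ry_p,\ (\la_p-\la_q)y_py_q\big). \]
Put $c_*=\xi_0(1+\rho)(\ell_++\ell_-)/(2\ell_+\ell_-)$. For the two triads in \eqref{triads}, the relations \eqref{rel} give $D=\epsilon\eta c_*/(\ell_++\ell_-)$ and $D=-\epsilon\eta c_*$, respectively. The three coefficients are accordingly
\[ \epsilon c_*N^j(-\theta,\,\theta-1,\,1)\qquad\text{and}\qquad\epsilon\rho c_*N^j(\theta,\,1-\theta,\,-1). \]
With $\gamma_*=c_*\sqrt{\theta(1-\theta)}$, take
\[ \gamma_*y_{\ma_j^\eta}=A_j,\qquad\gamma_*y_{\mb_j^{\epsilon,\eta}}=\sqrt{\tfrac\theta2}\,(P_j-Q_j),\qquad\gamma_*y_{\mc_j^{\epsilon,\eta}}=\epsilon\sqrt{\tfrac{1-\theta}2}\,(P_j+Q_j). \]
Summing over the triads, we see that fields of this form make up an invariant subspace. On it, \eqref{limit} with $g=0$ reads
\begin{equation}\label{ODE}
\left\{\begin{aligned}
\dot A_j&=-N^jF_j+\rho N^{j-1}F_{j-1}-\nu_jA_j,&\qquad F_j&:=P_j^2-Q_j^2,\\
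\dot P_j&=(N^jh_j-\mu_j)P_j+\kappa_jQ_j,&h_j&:=A_j-\rho A_{j+1},\\
\dot Q_j&=(-N^jh_j-\mu_j)Q_j+\kappa_jP_j.
\end{aligned}\right.
\end{equation}
Here $F_{-1}=0$, $\nu_j=\nu N^{2\al j}$ and $\mu_j\pm\kappa_j=\nu_j\ell_\pm^{2\al}$. In particular $0\le\kappa_j\le\mu_j$.

The conditions $P_j,Q_j\ge0$ are preserved, and so is the condition $P_j=Q_j=0$. Thus finitely supported data give a finite system of ordinary differential equations. The quantities $\cE_j=\sum_{i\ge j}(A_i^2+P_i^2+Q_i^2)$ satisfy
\begin{equation}\label{energy}
\dot\cE_j\le2\rho N^{j-1}F_{j-1}A_j,
\end{equation}
so these solutions are global. Also $\|U\|_s^2\sim\sum_jN^{2sj}(A_j^2+P_j^2+Q_j^2)$. From now on constants may depend on $N$ and $\nu$.

\subsection{Growth without a force}

If $\nu=0$, we set $\al=0$.

\begin{prop}\label{prop:free}
Let $\al<\frac14$, and let $N$ be large with $N^{1-4\al}\ge4$. There is $E_0$ with the following property. Let $U^J$ be the solution with $A_0(0)=E_0$, with $P_j(0)=e^{-j^2}$ for $0\le j\le J$, and with all other initial values zero. Then $\sup_{[0,1]}\|U^J\|_1\gtrsim2^J$.
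\end{prop}

\begin{proof}
By \eqref{energy}, all unknowns are bounded by $E_0+2$. Put
\[ m=\log(E_0+2),\qquad Y_j(t)=\int_0^tA_j\,dt',\qquad M=\sup_{[0,1]}|A_{J+1}|. \]
We have $\dot P_j\ge(N^jh_j-\mu_j)P_j$. Integrating the logarithm gives, for $t\le1$ and $j\le J$,
\[ Y_j-\rho Y_{j+1}\le N^{-j}(m+j^2+\mu_j). \]
Since $\rho<1$, iteration yields
\[ Y_j\le M+Cm(1+j^2)N^{(2\al-1)j}\qquad(0\le j\le J+1). \]

The nonlinear terms in \eqref{ODE} conserve $\sum_j\rho^{-j}A_j$, so $\frac d{dt}\sum_j\rho^{-j}A_j=-\sum_j\rho^{-j}\nu_jA_j$. Integrate twice, and use $\rho^{-1}<2$ and $N^{1-4\al}\ge4$:
\[ E_0=\sum_{j=0}^{J+1}\rho^{-j}\Big(Y_j(1)+\nu_j\int_0^1Y_j\,dt\Big)\le C(2N^{2\al})^JM+Cm. \]
Here $C$ is independent of $J$ and $E_0$. Choose $E_0$ with $E_0\ge C\log(E_0+2)+1$. Then $N^JM\gtrsim(N^{1-2\al}/2)^J\ge2^J$.
\end{proof}

\subsection{Growth with a force}

For larger $\al$, viscosity damps the small initial values $P_j(0)$ too strongly for this argument. We let a force supply each of them when it is needed.

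\begin{prop}\label{prop:forced}
Let $\al<\frac12$ and $s\ge1$, and let $N$ be large depending on $\al$ and $s$. There are a datum $u_0$ and smooth forces $g^J$, compactly supported in time and bounded in $L^1_tH^s$, such that the solutions $U^J$ of \eqref{limit} satisfy $\sup_{[0,1]}\|U^J\|_1\to\infty$. The datum, each force and each solution involve only finitely many modes.
\end{prop}

\begin{proof}
Put $\de=(1-2\al)/6$, $S=s+2$ and $L_j=j\log N$. Assume $N^{3\de}\ge4$ and $N\ge400S/\de$. Let $j_0$ be large; below, $o(1)$ refers to $j\to\infty$. Start with $A_{j_0}(0)=1$ and all other unknowns zero.

We first use impulses. At times $0=t_{j_0}<t_{j_0+1}<\dots<t_J$, to be chosen, we raise $P_j$ from $0$ to $N^{-Sj}$. Before $t_j$ we have $P_j=Q_j=A_{j+1}=0$. By \eqref{energy}, all unknowns remain bounded by $2$. Put
\[ a_j=A_j(t_j),\qquad T_j=\frac{3SL_j}{N^ja_j}. \]
We choose the times inductively so that the following holds.
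\begin{itemize}
\item[$(H_j)$] We have $a_j\ge2^{-j}$. However the later times are chosen, $|F_{j-1}|\le a_j^2e^{-\de L_j}$ on $[t_j,t_j+2T_j]$.
\end{itemize}
This is clear for $j=j_0$. Assume $(H_j)$ and write $L=L_j$. By \eqref{energy}, for any choice of the later times,
\begin{equation}\label{local}
\cE_j^{1/2}\le a_j+2N^{-Sj}+6SLe^{-\de L}a_j\le2a_j\quad\text{on }[t_j,t_j+2T_j].
\end{equation}

\emph{Step 1: rescaling.} We follow the solution with no further impulse, in the time $\tau=N^ja_j(t-t_j)\in[0,3SL]$. Let
\[ (A,A',P,Q,h)=a_j^{-1}(A_j,A_{j+1},P_j,Q_j,h_j). \]
The rescaled viscous coefficients are at most $C2^jN^{-6\de j}\le e^{-3\de L}$. Thus, with $0\le\kappa\le\mu\le e^{-3\de L}$,
\begin{align*}
\dot A&=-(P^2-Q^2)+O(e^{-\de L}),&\dot P&=(h-\mu)P+\kappa Q,\\
\dot A'&=\rho(P^2-Q^2)+O(e^{-\de L}),&\dot Q&=(-h-\mu)Q+\kappa P.
\end{align*}
Initially $A=1$, $A'=Q=0$ and $\frac12e^{-SL}\le P=o(1)$. Differentiating the left sides below and using \eqref{local}, we obtain on the whole interval
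\begin{equation}\label{cons}
\begin{gathered}
h^2+(1+\rho^2)(P^2+Q^2)=1+o(1),\\
\rho A+A'=\rho+o(1),\qquad PQ\le CLe^{-3\de L}.
\end{gathered}
\end{equation}
In particular $Q=o(P)$ whenever $P\ge e^{-\de L}$.

\emph{Step 2: one transfer.} As long as $h>0$ and $P\le\frac1{10}$, we have $\dot Q\le\kappa P$ and so $Q=o(1)$. Then \eqref{cons} gives $h\ge\frac9{10}$, and $\dot P\ge P/2$. Hence $P$ reaches $\frac1{10}$ by the time $2SL$.

While $P\ge\frac1{10}$ we have $\dot h\le-\frac1{200}$. Since $h$ is bounded, $P$ returns to $\frac1{10}$ after a bounded time. At that moment $\dot P\le0$, so $h\le o(1)$, and \eqref{cons} gives $h\le-\frac9{10}$.

Afterwards, while $e^{-\de L}\le P\le\frac1{10}$, the inequality $h\le-\frac9{10}$ persists by \eqref{cons} and continuity. Therefore $\dot P\le-P/2$, and $P$ reaches $e^{-\de L}$ within a further time $2\de L$. We let $t_{j+1}$ be this moment. Then $t_{j+1}\le t_j+T_j$. At $t_{j+1}$ we have $h=-1+o(1)$, so \eqref{cons} gives
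\[ \frac{a_{j+1}}{a_j}=A'=\frac{2\rho}{1+\rho^2}+o(1)\ge\frac12. \]

\emph{Step 3: level $j$ stays small.} It follows that $T_{j+1}\le4T_j/N$. Thus $[t_{j+1},t_{j+1}+2T_{j+1}]$ lies in $[t_j,t_j+2T_j]$, where $|h_j|\le4a_j$ by \eqref{local}. Since $\frac d{dt}(P_j+Q_j)\le N^j|h_j|(P_j+Q_j)$, on the smaller interval we have
\[ P_j+Q_j\le2a_je^{-\de L}\exp(8N^ja_jT_{j+1})\le2a_je^{-\de L+96SL/N}\le2a_je^{-3\de L/4}. \]
Hence $|F_j|\le4a_j^2e^{-3\de L/2}\le a_{j+1}^2e^{-\de L_{j+1}}$ there. This proves $(H_{j+1})$.

For $j_0$ large, $\sum_jT_j\le\sum_{j\ge j_0}3SL_j(2/N)^j<\frac12$. So $t_J<\frac12$ and $\|U(t_J)\|_1\gtrsim(N/2)^J$. The $H^s$ norms of the impulses add up to at most $C\sum_jN^{(s-S)j}\le C$. Finally, replace each of the finitely many impulses by a smooth non-negative pulse with the same integral. This does not increase the total size. If the pulses are short, continuous dependence for the finite system preserves the lower bound.
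\end{proof}

\subsection{Return to the original equation}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Use Proposition~\ref{prop:free} if $\al<\frac14$ or $\nu=0$, and Proposition~\ref{prop:forced} otherwise. The data and forces satisfy \eqref{data} with $E$ independent of $J$ and $\Om$. Given $K$, fix $J$ such that $U=U^J$ satisfies $\sup_{[0,1]}\|U\|_s>K$.

Suppose that \eqref{NSC} has solutions on $[0,1]$ bounded by $K$ in $H^s$, along a sequence $|\Om|\to\infty$. Then $w=v-U$ satisfies \eqref{eqw}. By \eqref{prod},
\begin{equation}\label{lip}
|\LR{B_R(w,U),w}_0|\lec\|U\|_3\|w\|_0^2.
\end{equation}
As $s\ge\frac32$, Lemma~\ref{lem:NR} applies with $Z$ independent of $\Om$. Gronwall's inequality gives $\sup_{[0,1]}\|w\|_0\to0$. By lower semicontinuity, $\|U(t)\|_s\le K$ on $[0,1]$. This is a contradiction.

For the last assertion, take the datum of Proposition~\ref{prop:free} with $J=\infty$, which is $C^\infty$. Suppose that \eqref{limit} has a solution $U\in L^\infty((0,1);H^3)$ with this datum. Then \eqref{lip} gives $\sup_{[0,1]}\|U^J-U\|_0\lec e^{-J^2}$. The wave vectors of $U^J$ have length $O(N^J)$, so
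\[ \|U^J\|_1\le\|U\|_1+CN^Je^{-J^2}. \]
The right side is bounded in $J$, contrary to Proposition~\ref{prop:free}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMN1} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Regularity and integrability of 3D Euler and Navier-Stokes equations for rotating fluids}, Asymptot. Anal. \textbf{15} (1997), 103--150.

\bibitem{BMN2} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Global regularity of 3D rotating Navier-Stokes equations for resonant domains}, Indiana Univ. Math. J. \textbf{48} (1999), 1133--1176.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CS} B. Cheng and Z. N. Sakellaris, \emph{Near resonance approximation of rotating Navier-Stokes equations}, arXiv:2110.04927.

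\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. \textbf{181} (2010), 39--113.

\bibitem{FWW} Z. Feng, Y. Wang and J. Wu, \emph{Sharp Sobolev thresholds and rapid rotation for Navier-Stokes equations with fractional horizontal dissipation}, arXiv:2611.24356.

\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem{GMN} F. Golse, A. Mahalov and B. Nicolaenko, \emph{Bursting dynamics of the 3D Euler equations in cylindrical domains}, arXiv:0704.0337.

\bibitem{HK} S. Herr and B. Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$}, arXiv:2309.14275.

\bibitem{KY} N. Kishimoto and T. Yoneda, \emph{Global solvability of the rotating Navier-Stokes equations with fractional Laplacian in a periodic domain}, Math. Ann. \textbf{372} (2018), 743--779; arXiv:1702.07443.

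\bibitem{LLS} J. Li, Y. Li and H.-Y. Sun, \emph{Quantitative global regularity for Navier-Stokes equations with odd viscosity on the cubic three-torus}, arXiv:2611.12862.

\bibitem{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{Pa} S. Palasek, \emph{Finite-time blow-up in an elementary model of the 3D Navier-Stokes equations}, arXiv:2605.13827.

\bibitem{Ta} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier-Stokes equation}, J. Amer. Math. Soc. \textbf{29} (2016), 601--674.

\bibitem{TY} J. Tidor and H.-H. H. Yu, \emph{Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and Zarankiewicz results}, arXiv:2407.20221.

\bibitem{Wa} F. Waleffe, \emph{The nature of triad interactions in homogeneous turbulence}, Phys. Fluids A \textbf{4} (1992), 350--363.

\end{thebibliography}

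\end{document}
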